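\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\hC}{\widehat{C}}
\DeclareMathOperator{\GSDS}{GSDS}
\DeclareMathOperator{\SDS}{SDS}
\DeclareMathOperator{\GL}{GL}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\title[Generic symmetry defect set via Gauss maps]{Generic symmetry defect set of plane curves via Gauss maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{symmetry defect, Wigner caustic, Gauss map, cusps and nodes}
\subjclass[2020]{14H50, 14N10}

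\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Dias, Farnik and Jelonek on the generic symmetry defect set of two plane curves. It applies to all pairs of smooth curves of degree at least two which are transversal to the line at infinity.
\end{abstract}

\maketitle

\section{Introduction}

The midpoints of the chords joining points of a plane curve with parallel tangents form its Wigner caustic, which appeared in Berry's work on semiclassical mechanics \cite{berry}. Its counterpart for a pair of complex algebraic varieties is the symmetry defect set of Janeczko, Jelonek and Ruas \cite{jjr}. Dias, Farnik and Jelonek \cite{dfj} moved the two varieties by independent general affine maps, called the result the \emph{generic symmetry defect set} ($\GSDS$), and found its invariants for two generic plane curves.

Their proof takes the types of the singularities from Mather's theorem on generic projections \cite{math}, and irreducibility from Bertini's theorem and a study of ruled varieties. The counts require expanding in series the branches at infinity of a singular curve in $\PP^4$, and computing intersection multiplicities along them. In this note we prove their theorem without these tools. We also replace genericity of the curves by an explicit condition.

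\vspace{2mm}

\noindent{\bf Theorem \ref{main}} {\it Suppose that $X,Y\subset\C^2$ are curves of degrees $d_1,d_2\ge2$ whose projective closures are smooth and transversal to the line at infinity. Then the curve $C'=\GSDS(X,Y)$ is irreducible, and its singularities are $c$ ordinary cusps and $n$ nodes, where
$$c=12\binom{d_1}{2}\binom{d_2}{2},\qquad n=2\binom{d_1}{2}\binom{d_2}{2}\big[(d_1+d_2)^2-d_1-d_2-10\big].$$
If $C$ denotes the normalization of $C'$, then
\begin{align*}
\deg(C')&=d_1d_2(d_1+d_2-2),\\
g(C')&=d_1d_2(2d_1d_2-3(d_1+d_2)+4)+1,\\
\chi(C)=\chi(C')+n&=-d_1d_2(4d_1d_2-5(d_1+d_2)+6).
\end{align*}}

In the statement of \cite[Theorem 4.1]{dfj} the last number is called $\chi(C')$. It has to be read as the Euler characteristic of the normalization, which is what the proof there computes; see Remark \ref{euler}.

We view $C$ as the fibre product of the Gauss maps of $X$ and $Y$. Their branch loci are disjoint, and this gives smoothness, irreducibility and the genus at once. The cusps are then counted by the zeros of one differential form. This way of finding the genus and the cusps is due to Mikhalkin and Okounkov \cite[Section 5]{mo}, who used it for log-fronts, the analogues of $C'$ in $(\C^*)^2$. The additive construction is also known as the convolution of curves, see Vr\v{s}ek and L\'avi\v{c}ka \cite{vl}. The nodes are obtained from the genus formula, as in \cite{dfj}.

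The ingredient we add is Proposition \ref{generic}, which replaces Mather's theorem. We use the familiar device of differentiating a degenerate configuration which persists in a family. Here it reduces the question to a few lines of linear algebra in $\C^2$. Node and cusp theorems for projections of other surfaces are proved in \cite{cf,evy}; we do not need them. We use only classical facts on curves and the algebraic Sard theorem, and no result of \cite{dfj} or \cite{mo}.

\section{Symmetry defect set and Gauss maps}

We recall the definitions from \cite{jjr,dfj}. For smooth curves $X,Y\subset\C^2$, the set $\SDS(X,Y)$ is the smallest closed set outside which the map $X\times Y\ni(x,y)\mapsto(x+y)/2\in\C^2$ is a differentiable covering. A statement about $\GSDS(X,Y)$ is a statement about $\SDS(G(X),H(Y))$ for all $(G,H)$ in a dense Zariski open set of pairs of affine automorphisms of $\C^2$.

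We write $(u,v)$ for linear coordinates on $\C^2$, a bar for closure in $\PP^2$, and $L$ for the line at infinity. Points of $L$ are called \emph{directions} and are identified with one-dimensional subspaces of $\C^2$. From now on $X$ and $Y$ are curves of degrees $d_1,d_2\ge 2$ such that $\ov X$ and $\ov Y$ are smooth and transversal to $L$. Generic curves have this property. Put
$$m_i=d_i(d_i-1),\qquad M=m_1m_2,\qquad D=d_1m_2+d_2m_1=d_1d_2(d_1+d_2-2).$$

The \emph{Gauss map} $\gamma_X\colon\ov X\to L$ sends a point to the intersection of its tangent line with $L$. It fixes the points of $\ov X\cap L$. If $F(u,v,w)=0$ is the equation of $\ov X$, then $\gamma_X=(F_v:-F_u:0)$. Since $\ov X$ is smooth and not tangent to $L$, the forms $F_u,F_v$ have no common zero on $\ov X$. Hence $\gamma_X$ has degree $m_1$ by B\'ezout's theorem. By the Riemann--Hurwitz formula its ramification divisor has degree
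\begin{equation}\label{ram}
2m_1+d_1(d_1-3)=3m_1-2d_1.
\end{equation}

\begin{definition}
Let $S_X\subset L$ consist of the points of $\ov X\cap L$, the critical values of $\gamma_X$, and the directions of the lines tangent to $\ov X$ at more than one point. We say that $X$ and $Y$ are in general position if $S_X\cap S_Y=\emptyset$.
\end{definition}

The set $S_X$ is finite, because $\ov X$ maps birationally to its dual curve and so has finitely many multiple tangents \cite[Chapter 2, \S4]{gh}. For $P\notin S_X$ the fibre $\gamma_X^{-1}(P)$ consists of $m_1$ points of $\C^2$ with distinct tangent lines. Set
$$C=\{(x,y)\in X\times Y:\gamma_X(x)=\gamma_Y(y)\},\qquad \varphi\colon C\ni(x,y)\mapsto x+y\in\C^2.$$

\begin{lemma}\label{sds}
If $X$ and $Y$ are in general position, then $\varphi$ is proper and $\SDS(X,Y)=\frac12\varphi(C)$.
\end{lemma}

\begin{proof}
If $(x_k,y_k)\in X\times Y$ tends to infinity and $x_k+y_k$ is bounded, then along a subsequence $x_k$ and $y_k$ tend to the same point of $L$. This point would lie in $S_X\cap S_Y$. So the sum map $X\times Y\to\C^2$ is proper, and it is a differentiable covering precisely outside its critical values. Its differential $(\xi,\eta)\mapsto\xi+\eta$ is singular exactly at the points of $C$.
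\end{proof}

For $A\in\GL_2(\C)$ we have $S_{AY}=A(S_Y)$. Hence $X$ and $AY$ are in general position for all $A$ in a dense Zariski open set $U_0\subset\GL_2(\C)$. The curve $C$ and the map $\varphi$ of the pair $X,AY$ can be written as
$$C_A=\{(x,y)\in X\times Y:\gamma_X(x)=A\gamma_Y(y)\},\qquad\varphi_A(x,y)=x+Ay.$$
If $G,H$ have linear parts $G_0,H_0$ and $A=G_0^{-1}H_0$, then $G(x)+H(y)=G_0(x+Ay)+\mathrm{const}$. So for $A\in U_0$ the set $\SDS(G(X),H(Y))$ is affinely equivalent to $\varphi_A(C_A)$, and it suffices to study this curve for general $A$.

\section{The critical curve is irreducible}

In this section $X$ and $Y$ are in general position. We compactify $C$ by the fibre product
$$\hC=\{(x,y)\in\ov X\times\ov Y:\gamma_X(x)=\gamma_Y(y)\},$$
and we let $\gamma\colon\hC\to L$ be the common value of the two Gauss maps. It is a finite map of degree $M$, and we call $\gamma(p)$ the direction of $p$.

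\begin{proposition}\label{fibre}
The curve $\hC$ is smooth and irreducible, and its genus $g$ satisfies $2g-2=4M-2D$.
\end{proposition}

\begin{proof}
At each point of $\hC$ at least one of $d\gamma_X,d\gamma_Y$ is nonzero. So $\hC$ is smooth, with tangent space
\begin{equation}\label{tangent}
\{(\xi,\eta):d\gamma_X(\xi)=d\gamma_Y(\eta)\}.
\end{equation}

The group $\pi_1(L\setminus(S_X\cup S_Y))$ acts on a general fibre $E_X\times E_Y$ of $\gamma$. It is transitive on each factor, since $\ov X$ and $\ov Y$ are connected. It is generated by loops around single points of $S_X$, which act trivially on $E_Y$, and loops around single points of $S_Y$, which act trivially on $E_X$. We can therefore move either coordinate to any position while keeping the other fixed. Thus the action on $E_X\times E_Y$ is transitive and $\hC$ is connected.

Where $d\gamma_Y\ne0$, the projection $\hC\to\ov X$ is a local isomorphism. So each ramification point of $\gamma_X$ gives $m_2$ ramification points of $\gamma$ of the same index. The symmetric statement holds for $\gamma_Y$, and $\gamma$ is unramified elsewhere. By \eqref{ram} and the Riemann--Hurwitz formula,
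\[2g-2=-2M+m_2(3m_1-2d_1)+m_1(3m_2-2d_2)=4M-2D.\qedhere\]
\end{proof}

\section{The set \texorpdfstring{$\GSDS(X,Y)$}{GSDS(X,Y)} has only cusps and nodes}

Let $X,Y$ be in general position. If $(\xi,\eta)$ is a nonzero tangent vector to $C$ at $p$, then $\xi,\eta$ and $d\varphi(\xi,\eta)=\xi+\eta$ all lie in $\gamma(p)$. So if $d\varphi\neq0$ at $p$, then $\varphi$ parametrizes near $p$ a smooth branch with tangent direction $\gamma(p)$.

If $d\varphi=0$ at $p$, we call $p$ \emph{stationary}. In this case $\eta=-\xi\ne0$. Since one of $d\gamma_X,d\gamma_Y$ is injective, \eqref{tangent} shows that $d\gamma\ne0$ at $p$. Choose coordinates in which $\gamma(p)$ is horizontal. Then the slope $s$ of $\gamma$ is a local coordinate on $C$ centred at $p$, and
\begin{equation}\label{local}
x'(s)=a(s)\,(1,s),\qquad y'(s)=b(s)\,(1,s),\qquad b(0)=-a(0)\ne0,
\end{equation}
with $a,b$ holomorphic. The zero of $d\varphi$ at $p$ is simple if and only if $r=(a+b)'(0)\ne0$. The branch is then
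$$\varphi(s)=\varphi(0)+\big(\tfrac r2s^2+O(s^3),\ \tfrac r3s^3+O(s^4)\big),$$
an ordinary cusp.

\begin{proposition}\label{generic}
For all $A$ in a dense Zariski open set $U\subset U_0$, each nonempty fibre of $\varphi_A$ consists of one nonstationary point, or of one simple zero of $d\varphi_A$, or of two nonstationary points with different directions.
\end{proposition}

\begin{proof}
We have to exclude four types of configurations of distinct points $p_i=(x_i,y_i)\in C_A$ with a common image $z=x_i+Ay_i$:
\begin{enumerate}
\item[(a)] two points with the same direction;
\item[(b)] three points with pairwise different directions;
\item[(c)] two points with different directions, of which $p_1$ is stationary;
\item[(d)] one point at which $d\varphi_A$ vanishes to order at least two.
\end{enumerate}
Note that the $y_i$ are distinct, because $x_i=z-Ay_i$.

The tuples $(A,p_1,\dots)$ of a given type, with $A\in U_0$, form a constructible set. (In (c) and (d), differentiate $\varphi_A$ along the vector product of the gradients of the three equations of $C_A\subset\C^4$. This is a nowhere zero tangent field, polynomial in $A,x,y$.) Suppose that the projection of this set to $U_0$ is Zariski dense. A dominant morphism of complex varieties is a submersion at a general point of the source \cite[III, Lemma 10.5]{har}. So near some $A_0\in U_0$ there is a configuration of this type which depends holomorphically on $A$. Replacing $Y$ by $A_0Y$, we may assume that $A_0=I$.

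Take any $2\times2$ matrix $B$, put $A=I+tB$, and denote the derivative at $t=0$ by a dot. Let $T_i\subset\C^2$ be the direction of $p_i$ at $t=0$. Differentiating $z=x_i+Ay_i$ gives
\begin{equation}\label{key}
\dot z-By_i=\dot x_i+\dot y_i\in T_i.
\end{equation}
In each case a suitable $B$ leads to a contradiction.

(a) Choose $B$ with $B(y_1-y_2)\notin T_1=T_2$. This contradicts \eqref{key}.

(b) Choose $B$ with image $T_1$ and $By_2\ne By_3$. By \eqref{key} with $i=1$ we have $\dot z\in T_1$. Hence $\dot z-By_i\in T_1\cap T_i=0$ for $i=2,3$, and $By_2=By_3$.

(c) Choose $B$ with image $T_1$ and $By_1\ne By_2$. As in (b) we get $\dot z=By_2$. The maps $I+tB$ fix the direction $T_1$, so differentiating $\gamma_X(x_1)=A\gamma_Y(y_1)$ gives $d\gamma_X(\dot x_1)=d\gamma_Y(\dot y_1)$. By \eqref{tangent}, $(\dot x_1,\dot y_1)$ is tangent to $C$ at the stationary point $p_1$, so $\dot x_1+\dot y_1=0$. Now \eqref{key} gives $By_1=\dot z=By_2$.

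(d) Choose $B=I$. Then $C_A=C$ for all small $t$. In the notation of \eqref{local}, the coordinate $s(t)$ of $p_1$ satisfies $a(s(t))+(1+t)b(s(t))=0$. Hence $(a+b)'(0)\,\dot s+b(0)=0$. But $(a+b)'(0)=0$ and $b(0)\ne0$.

Thus each type occurs only over a proper Zariski closed subset of $U_0$.
\end{proof}

\section{\texorpdfstring{$\GSDS(X,Y)$}{GSDS(X,Y)} for curves transversal to the line at infinity}

\begin{theorem}\label{main}
Suppose that $X,Y\subset\C^2$ are curves of degrees $d_1,d_2\ge2$ whose projective closures are smooth and transversal to the line at infinity. Then the curve $C'=\GSDS(X,Y)$ is irreducible, and its singularities are $c$ ordinary cusps and $n$ nodes, where
$$c=12\binom{d_1}{2}\binom{d_2}{2},\qquad n=2\binom{d_1}{2}\binom{d_2}{2}\big[(d_1+d_2)^2-d_1-d_2-10\big].$$
If $C$ denotes the normalization of $C'$, then
\begin{align*}
\deg(C')&=d_1d_2(d_1+d_2-2),\\
g(C')&=d_1d_2(2d_1d_2-3(d_1+d_2)+4)+1,\\
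\chi(C)=\chi(C')+n&=-d_1d_2(4d_1d_2-5(d_1+d_2)+6).
\end{align*}
\end{theorem}

\begin{proof}
Take $A\in U$ and replace $Y$ by $AY$. Then $C'=\varphi(C)$ up to an affine automorphism.

{\bf Step 1:} Singularities and genus.

The map $\varphi$ is proper, so every branch of $C'$ at a point comes from a point of the fibre. The three kinds of fibres in Proposition \ref{generic} thus lie over smooth points, ordinary cusps and nodes, respectively. In particular $\varphi$ is generically injective. By Proposition \ref{fibre}, $C'$ is irreducible, $\varphi$ extends to the normalization $\hC\to\ov{C'}$, and
$$g(C')=g=2M-D+1=d_1d_2(2d_1d_2-3(d_1+d_2)+4)+1.$$

{\bf Step 2:} Points at infinity, degree and Euler characteristic.

Let $P\in\ov X\cap L$, and choose coordinates in which $P$ is horizontal. Since $\ov X$ is transversal to $L$, the function $u$ on $\ov X$ has a simple pole at $P$, while $v$ has a finite value $v_0$ there. Since $P\notin S_Y$, there are exactly $m_2$ points $(P,y_j)$ on $\hC$. The $y_j$ lie in $\C^2$, and their horizontal tangent lines are distinct, so the numbers $v(y_j)$ are distinct.

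The projection $\hC\to\ov X$ is a local isomorphism at $(P,y_j)$. Hence $u\circ\varphi$ has a simple pole there, and $v\circ\varphi$ takes the value $k_j=v_0+v(y_j)$. In the chart $(1/u,v/u)$ the corresponding branch of $\ov{C'}$ is $(t,k_jt+O(t^2))$. So $\ov{C'}$ has $m_2$ smooth branches at $P$, transversal to each other and to $L$. Symmetrically, it has $m_1$ such branches at each point of $\ov Y\cap L$.

This accounts for all of $\hC\setminus C$, which therefore has $d_1m_2+d_2m_1=D$ points. Intersecting with $L$ we get $\deg(C')=D$. Moreover,
$$\chi(C)=2-2g-D=D-4M=-d_1d_2(4d_1d_2-5(d_1+d_2)+6).$$
Topologically $C'$ is $C$ with $n$ pairs of points identified, so $\chi(C')=\chi(C)-n$.

{\bf Step 3:} The number of cusps.

Choose coordinates so that the vertical direction $V$ lies outside $S_X\cup S_Y$ and is not the direction of any of the $c$ stationary points. Consider the form $\omega=d(u\circ\varphi)$ on $\hC$. By Step 2 and the choice of $V$, the function $u\circ\varphi$ has $D$ simple poles, so $\omega$ has $D$ double poles.

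Let $s$ be the slope of $\gamma$. On $C\setminus\gamma^{-1}(V)$ we have $d\varphi=(1,s)\,\omega$. So the zeros of $\omega$ on this set are the $c$ stationary points, and they are simple. At each of the $M$ points of $\gamma^{-1}(V)$, the function $1/s$ is a local coordinate and $d(v\circ\varphi)\ne0$. So $\omega=\frac1s\,d(v\circ\varphi)$ has a simple zero there. Therefore
$$c+M-2D=2g-2=4M-2D,$$
that is, $c=3M=12\binom{d_1}{2}\binom{d_2}{2}$.

{\bf Step 4:} The number of nodes.

An irreducible plane projective curve of degree $D$ and genus $g$, whose singularities are ordinary cusps and ordinary multiple points, satisfies $D^2-3D=2g-2+\sum\mu(\mu-1)$, where $\mu$ runs over the multiplicities of the singular points \cite[V, Example 3.9.2]{har}. For $\ov{C'}$ this reads
$$D^2-3D=(4M-2D)+2n+6M+d_1m_2(m_2-1)+d_2m_1(m_1-1).$$
Since $D=d_1m_2+d_2m_1$ and $d_i^2-d_i=m_i$, we obtain
$$2n=D^2-d_1m_2^2-d_2m_1^2-10M=M(m_1+m_2+2d_1d_2-10).$$
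This is the stated value of $n$.
\end{proof}

\begin{remark}\label{euler}
{\rm We always have $n>0$, so $\chi(C)$ and $\chi(C')$ differ. Step 4 of the proof in \cite{dfj} arrives at the same relation $\chi(C)=\chi(C')+n$ and the same value of $\chi(C)$ as above. Only the label $\chi(C')$ in the statement there needs to be changed.}
\end{remark}

The hypothesis concerns each curve separately, so we may take $Y=X$.

\begin{corollary}
Suppose that $X\subset\C^2$ has degree $d\ge2$, and that $\ov X$ is smooth and transversal to the line at infinity. Then $\GSDS(X)$ is irreducible, its degree is $2d^2(d-1)$ and its genus is $2d^2(d-1)(d-2)+1$. Its singularities are $12\binom d2^2$ ordinary cusps and $4\binom d2^2(2d^2-d-5)$ nodes. Its normalization has Euler characteristic $-d^2(4d^2-10d+6)$.
\end{corollary}

This applies directly to the circle $u^2+v^2=1$ and to the hyperbola $uv=1$. For each of them we get a curve of degree $8$ and genus $1$ with $12$ cusps and $4$ nodes, for which $\chi(C)=-8$ and $\chi(C')=-12$.

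\end{document}
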